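\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\theoremstyle{plain}
\newtheorem{themain}{Theorem}
\renewcommand{\thethemain}{\Alph{themain}}
\newtheorem*{facts}{Classical facts}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\h}{\mathbb H^3}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\dd}{\mathrm d}
\newcommand{\dz}{\mathrm dz}
\newcommand{\dzb}{\mathrm d\bar z}
\newcommand{\I}{\mathrm I}
\newcommand{\II}{\mathrm{I\!I}}
\newcommand{\III}{\mathrm{I\!I\!I}}

\begin{document}
\title[Weakly complete CGC surfaces in $\h$]{An elementary proof of the
classification of weakly complete constant Gaussian curvature surfaces in
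hyperbolic three-space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C42, Secondary 53A35, 35J61}
\keywords{Constant Gaussian curvature; Klotz differential; vortex equation}

\begin{abstract}
Inoguchi and Kobayashi parametrized the simply connected, weakly complete
surfaces of constant Gaussian curvature $-1<K<0$ in hyperbolic three-space by
holomorphic quadratic differentials. We give a short proof, which includes the
global existence and uniqueness theorem that their argument quotes. Uniqueness
follows from one integration by parts and Fatou's lemma, in place of the
maximum principles of Cheng--Yau and Omori--Yau. Existence follows, for the
disk and the plane together, from one exhaustion with explicit barriers.
\end{abstract}
\maketitle

\section*{Introduction}
By a theorem of Hilbert, Euclidean three-space contains no complete immersed
surface of constant negative curvature. For hyperbolic three-space $\h$ one has
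the following restrictions \cite[Chapter 7]{Spivak}.

\begin{facts}
A complete surface of constant Gaussian curvature $K$ in $\h$ has $K\ge-1$.
Its image is a round sphere if $K>0$, and a horosphere or a tube around a
geodesic if $K=0$.
\end{facts}

The range $-1<K<0$ is far richer, as the solutions of the asymptotic Plateau
problem by Rosenberg and Spruck \cite{RS} and by Labourie \cite{La} show. Here
it is natural to require only \emph{weak completeness}, that is, completeness
of $\I+(1+K)^{-1}\III$, where $\I,\II,\III$ are the fundamental forms. Smith
\cite{Smith} studies this condition under the name quasicompleteness.
Inoguchi and Kobayashi \cite{IK} classified the weakly complete surfaces by
their \emph{Klotz differential}, the $(2,0)$-part of $\I$ for the conformal
structure of $\II$. The purpose of this paper is to prove their classification
by elementary means.

Throughout, $K\in(-1,0)$ is fixed, $\Sigma$ is the open unit disk $\D$ or the
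plane $\C$ with coordinate $z=x+iy$, and $\Delta=\partial_x^2+\partial_y^2$.
An immersion $\Sigma\to\h$ of constant curvature $K$ is called \emph{adapted}
if $z$ is holomorphic for the conformal structure of $\II$. The first step is
the reduction to a scalar equation.

\begin{themain}\label{thm:A}
Adapted immersions $f:\Sigma\to\h$, up to rigid motions, correspond
bijectively to pairs of a holomorphic function $Q$ and a smooth real function
$u$ on $\Sigma$ such that
\begin{equation}\label{eq:main}
\Delta u=-2K\,(e^u-|Q|^2e^{-u}),\qquad e^u>|Q|. \tag{$*$}
\end{equation}
The Klotz differential of $f$ is $Q\,\dz^2$, and $f$ is weakly complete
exactly when $e^u|\dz|^2$ is complete.
\end{themain}

The holomorphicity of $Q$ goes back to Klotz \cite{Klotz}. In \cite{IK} the
equation is obtained from a Lax pair, as part of a loop group theory of
harmonic Gauss maps. In Section \ref{sbsc:GC} we read it off from a coframe.
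The difficulty of the classification lies in the second step.

\begin{themain}\label{thm:B}
Let $Q$ be holomorphic on $\Sigma$. If $\Sigma=\C$ and $Q$ is constant, then
\eqref{eq:main} has no solution. In every other case it has exactly one
solution for which $e^u|\dz|^2$ is complete.
\end{themain}

This result belongs to Wan \cite{Wan} and Wan and Au \cite{WA}, see also Tam
and Wan \cite{TW}, and \cite{IK} quotes it from the theory of harmonic maps.
It has been extended to Toda systems by Li and Mochizuki \cite{LM} and to
subharmonic weights by Miyatake \cite{Mi}. The simplest proofs known to us are
those of Q.~Li \cite[Section 3]{Li} and Nie \cite[Section 2]{Nie}, who treat
more general vortex equations. They derive uniqueness from the Cheng--Yau
maximum principle \cite{CY}, which rests on the Laplacian comparison theorem,
and existence from a global theorem on weak sub- and supersolutions. On the
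plane, the barriers of \cite[Proposition 3.4]{Li}, which follows \cite{WA}, are
glued from complete solutions on a disk and on the exterior of a disk. These
must be constructed first.

Our proof occupies Section \ref{sc:complete} and simplifies both halves. For
uniqueness we integrate a high power of the ratio of two metrics against a
cutoff function. Such estimates are familiar from Yau \cite{Yau}, P.~Li and Yau
\cite{LY}, and Takegoshi \cite{Ta}, where they come with integrability or
volume growth hypotheses. The observation made here is that the Riemannian area
can be replaced by a fixed finite measure on $\Sigma$, at the cost of a bounded
error. No comparison geometry is then needed. For existence we solve Dirichlet
problems on concentric disks and take a single limit, with no auxiliary
complete solutions and no gluing. The upper barrier is of the type used by
Ahlfors \cite{Ah} and Osserman \cite{Os}. The lower barriers are an explicit
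version of those in \cite{WA,Li}.

Together the two steps give the main theorem of \cite{IK}.

\begin{themain}[Inoguchi--Kobayashi]\label{thm:C}
Let $\mathcal K$ be the set of congruence classes of weakly complete surfaces
in $\h$ with constant Gaussian curvature $K$ and conformal type $\D$ or $\C$.
Let $\mathcal{QD}$ consist of all holomorphic quadratic differentials on $\D$
and the non-constant ones on $\C$, modulo the M\"obius automorphisms of $\D$
and of $\C$, respectively. Then the Klotz differential induces a bijection
$\mathcal K\to\mathcal{QD}$.
\end{themain}

Sections \ref{sc:pre}, \ref{sc:complete} and \ref{sc:class} prove Theorems
\ref{thm:A}, \ref{thm:B} and \ref{thm:C} in turn. Beyond basic Riemannian
geometry and function theory, we use only three textbook facts on elliptic
equations, which are stated in Appendix \ref{ap}.

\section{Preliminaries}\label{sc:pre}
This section fixes the conventions and derives the Gauss--Codazzi equations.

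\subsection{Surfaces and their second conformal structure}
We orient $\h$, and a \emph{rigid motion} is an orientation-preserving
isometry. Put $\sigma=\sqrt{1+K}$. Let $f:M\to\h$ be a smooth immersion of a
connected surface with constant curvature $K$. Its shape operator $S$ has
$\det S=\sigma^2>0$, so exactly one unit normal makes $\II=\I(S\cdot,\cdot)$
positive definite. This normal orients $M$, and $\II$ then makes $M$ a Riemann
surface. The \emph{conformal type} of $f$ and the Klotz differential
$\I^{(2,0)}$ refer to this structure. Recall that $\III=\I(S\cdot,S\cdot)$.

\begin{definition}
Two surfaces $f_1:M_1\to\h$ and $f_2:M_2\to\h$ are \emph{congruent} if
$f_2\circ\gamma=T\circ f_1$ for a diffeomorphism $\gamma:M_1\to M_2$ and a
rigid motion $T$.
\end{definition}

Consider on $\Sigma$ a metric $\I=|\omega|^2$, where
$\omega=\omega^1+i\omega^2$ is a positive orthonormal coframe, and a symmetric
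form $\II=\I(S\cdot,\cdot)$. The Levi-Civita connection form is the unique real
$1$-form $\theta$ with $\dd\omega=i\theta\wedge\omega$. The Codazzi and Gauss
equations in $\h$ are
\begin{equation}\label{eq:GC}
\dd(\omega\circ S)=i\theta\wedge(\omega\circ S),\qquad
\dd\theta=(\det S-1)\,\omega^1\wedge\omega^2 .
\end{equation}
Since $\Sigma$ is simply connected, Bonnet's theorem \cite[Chapter 7]{Spivak}
says that \eqref{eq:GC} holds if and only if $\I$ and $\II$ are the fundamental
forms of an immersion $\Sigma\to\h$ with its positively oriented normal. The
immersion is then unique up to a rigid motion.

\subsection{The Gauss--Codazzi equations}\label{sbsc:GC}
We split $\omega$ into its $(1,0)$- and $(0,1)$-parts. This is a coframe
version of the familiar use of the Codazzi tensors
$\mathrm{id}\pm\sigma^{-1}S$; compare \cite{KS}.

\begin{proof}[Proof of Theorem \ref{thm:A}]
Every metric on $\Sigma$ has the form
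$\I=Q\,\dz^2+2\ell\,|\dz|^2+\bar Q\,\dzb^2$ with smooth functions $Q$ and
$\ell>|Q|$. The conditions $e^u+|Q|^2e^{-u}=2\ell$ and $e^u>|Q|$ have the
unique solution $e^u=\ell+\sqrt{\ell^2-|Q|^2}$. Thus metrics correspond
bijectively to smooth pairs $(Q,u)$ with $e^u>|Q|$, through
\[
\I=|\omega|^2,\qquad \omega=\alpha+\beta,\qquad
\alpha=e^{u/2}\dz,\qquad \beta=\bar Qe^{-u/2}\dzb .
\]
The area form is $J\,\dd x\wedge\dd y$ with $J=e^u-|Q|^2e^{-u}>0$. Hence the
only positive multiple $\II$ of $|\dz|^2$ with $\det S=\sigma^2$ is
$\II=\sigma J|\dz|^2$. For tangent vectors $X,Y\in\C$ we have
\[
\operatorname{Re}\big((\alpha-\beta)(X)\,\overline{(\alpha+\beta)(Y)}\big)
=J\operatorname{Re}(X\bar Y),
\]
and therefore $\omega\circ S=\sigma(\alpha-\beta)$.

By Bonnet's theorem we must decide when this pair $(\I,\II)$ satisfies
\eqref{eq:GC}. As $\dd(\alpha+\beta)=i\theta\wedge(\alpha+\beta)$, the Codazzi
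equation is equivalent to
\begin{equation}\label{eq:ab}
\dd\alpha=i\theta\wedge\alpha,\qquad \dd\beta=i\theta\wedge\beta .
\end{equation}
Define a real $1$-form $\theta_0$ by
$i\theta_0=\frac12(u_{\bar z}\,\dzb-u_z\,\dz)$. Differentiation gives
\[
\dd\alpha=i\theta_0\wedge\alpha,\qquad
\dd\beta=i\theta_0\wedge\beta+e^{-u/2}\,\overline{Q_{\bar z}}\;\dz\wedge\dzb,
\qquad \dd\theta_0=-\tfrac12\Delta u\;\dd x\wedge\dd y .
\]
The first equation of \eqref{eq:ab} forces $\theta=\theta_0$, both forms being
real, and the second then gives $Q_{\bar z}=0$. Conversely, if $Q_{\bar z}=0$,
then $\dd\omega=i\theta_0\wedge\omega$, so $\theta=\theta_0$ and \eqref{eq:ab}
holds. With $\theta=\theta_0$ the Gauss equation reads $-\frac12\Delta u=KJ$,
which is the equation in \eqref{eq:main}.

Finally, the metric
\[
\I+\sigma^{-2}\III=|\alpha+\beta|^2+|\alpha-\beta|^2
=2(e^u+|Q|^2e^{-u})|\dz|^2
\]
lies between $2e^u|\dz|^2$ and $4e^u|\dz|^2$. This proves the assertion on
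completeness.
\end{proof}

\section{Complete solutions of the Gauss equation}\label{sc:complete}
In this section we prove Theorem \ref{thm:B}. Multiplying both $e^u$ and $Q$ by
the positive constant $-2K$, we may assume that the equation is
\begin{equation}\label{eq:V}
\Delta u=F(z,u),\qquad F(z,t)=e^t-|Q(z)|^2e^{-t},
\end{equation}
where $Q$ is holomorphic on $\Sigma$. A $C^2$ function $v$ is a
\emph{subsolution} if $\Delta v\ge F(z,v)$, and a \emph{supersolution} if
$\Delta v\le F(z,v)$. A solution $u$ on $\Sigma$ is \emph{complete} if
$e^u|\dz|^2$ is complete.

\subsection{A local estimate}
\begin{lemma}\label{lm:local}
\mbox{}
\begin{enumerate}
\item Let $v$ be a subsolution and $w$ a supersolution on a bounded open set.
If $\limsup(v-w)\le0$ at every boundary point, then $v\le w$.
\item If $u$ is a solution near the closed disk $|z-a|\le R$, and $|Q|\le b$ on
this disk, then $e^{u(a)}\le b+24R^{-2}$.
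\end{enumerate}
\end{lemma}

\begin{proof}
(1) Otherwise $v-w$ has a positive interior maximum. Since $F$ is strictly
increasing in $t$, at that point $0\ge\Delta(v-w)\ge F(z,v)-F(z,w)>0$, which is
absurd.

(2) Translate $a$ to $0$ and put $h=24R^2(R^2-|z|^2)^{-2}$. On $|z|<R$,
\[
\Delta h=\frac{24R^2(8R^2+16|z|^2)}{(R^2-|z|^2)^4}\le h^2 .
\]
Hence $w=\log(b+h)$ satisfies
\[
\Delta w\le\frac{\Delta h}{b+h}\le\frac{(b+h)^2-|Q|^2}{b+h}=F(z,w).
\]
As $w\to+\infty$ at the boundary, (1) gives $u(0)\le w(0)$.
\end{proof}

\subsection{Uniqueness}
\begin{proposition}\label{prp:unique}
Let $u$ and $v$ solve \eqref{eq:V} on $\Sigma$, with $e^u\ge|Q|$ and
$e^v\ge|Q|$. If $u$ is complete, then $v\le u$.
\end{proposition}

\begin{proof}
All gradients and integrals below are Euclidean. Put $s=e^{v-u}$ and
$m=1+|Q|^2e^{-u-v}$. Subtracting the two equations gives
\[
\Delta(v-u)=m(s-1)e^u,\qquad 1\le m\le2 .
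\]
Fix a smooth function $\mu>0$ on $\C$ which equals $1$ on $\D$ and $|z|^{-4}$
for $|z|\ge2$. For either choice of $\Sigma$, we have $\int_\Sigma\mu<\infty$,
and $(\Delta\log\mu)|_\Sigma$ has compact support in $\Sigma$. Since also
$\Delta u\le e^u$, there is a constant $C>0$ with
$\Delta(\log\mu-u)\ge-Ce^u$ on $\Sigma$. For an integer $N\ge1$, the function
$\psi=N(v-u)+\log\mu-u$ therefore satisfies
\[
e^\psi=s^N\mu\,e^{-u},\qquad \Delta\psi\ge\big(Nm(s-1)-C\big)e^u .
\]

Let $r$ be the distance from $0$ in the metric $e^u|\dz|^2$, and put
\[
\eta=\max\Big\{0,\,1-\frac r{N+1}\Big\},\qquad \phi=\eta^{N+1}.
\]
By completeness $\phi$ has compact support. It is Lipschitz, and
$|\nabla r|^2\le e^u$ gives $|\nabla\phi|^2\le\eta^{2N}e^u$ almost everywhere.
Integration by parts yields
\[
\int_\Sigma\phi^2e^\psi\Delta\psi
=\int_\Sigma e^\psi\big(|\nabla\phi|^2-|\nabla\phi+\phi\nabla\psi|^2\big)
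\le\int_\Sigma e^\psi|\nabla\phi|^2 .
\]
When the bounds for $\Delta\psi$ and $|\nabla\phi|^2$ are inserted, the factors
$e^{u}$ and $e^{-u}$ cancel. With $s_N=\eta^2s$ we obtain
\[
\int_\Sigma (s_N)^N\big(Nm(s_N-\eta^2)-C\eta^2\big)\mu
\le\int_\Sigma (s_N)^N\mu .
\]
Put $A=C+1$. Since $\eta\le1$, it follows that
\begin{equation}\label{eq:G}
\int_\Sigma G_N\,\mu\le0,\qquad
G_N=(s_N)^N\Big(m(s_N-1)-\frac AN\Big).
\end{equation}

Wherever $G_N<0$ we have $s_N<1+A/N$, and hence $(s_N)^N\le e^A$. Thus
$G_N\ge-(2+A)e^A$ on $\Sigma$ for all $N$. On the other hand, $s_N\to s$
pointwise, so $G_N\to+\infty$ on the open set $\{s>1\}$. If this set were
nonempty, Fatou's lemma for the finite measure $\mu\,\dd x\,\dd y$ would give
$\int_\Sigma G_N\,\mu\to+\infty$, contrary to \eqref{eq:G}. Hence $s\le1$.
\end{proof}

\subsection{Existence}
\begin{proposition}\label{prp:exist}
Unless $\Sigma=\C$ and $Q\equiv0$, equation \eqref{eq:V} has a complete
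solution $u$ with $e^u\ge|Q|$.
\end{proposition}

\begin{proof}
If $\Sigma=\C$, we may assume that $Q$ has no zero in $|z|\le2$. Indeed, the
assertion is invariant under affine changes of coordinate, with $Q\,\dz^2$ and
$e^u|\dz|^2$ transformed as tensors. Define $v$ by
\[
e^v=\frac8{(1-|z|^2)^2}\quad\text{if }\Sigma=\D,\qquad\quad
e^v=\frac{\varepsilon}{(|z|\log|z|)^2}\ \text{ on }|z|\ge2
\quad\text{if }\Sigma=\C,
\]
where $0<\varepsilon\le2$ is so small that $e^v\le|Q|$ on $|z|=2$. We have
$\Delta v=e^v$ in the first case and $\Delta v=2e^v/\varepsilon$ in the second,
so $v$ is a subsolution.

Exhaust $\Sigma$ by relatively compact disks $D_j=\{|z|<R_j\}$, with $R_j>2$ if
$\Sigma=\C$. Choose constants $c_j$ with $e^{c_j}\ge|Q|$ on $D_j$ and
$c_j\ge v$ on $\partial D_j$. On $D_j$ the constant $c_j$ is a supersolution,
and $c_j+\frac14e^{c_j}(|z|^2-R_j^2)$ is a subsolution below it. Theorem
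\ref{thm:elliptic}\,(1) gives a solution $u_j$ on $D_j$ with boundary value
$c_j$.

We apply Lemma \ref{lm:local}\,(1) twice. The function $\log|Q|$ solves
\eqref{eq:V} on $D_j\cap\{Q\ne0\}$ and tends to $-\infty$ at the zeros of $Q$,
so $e^{u_j}\ge|Q|$ on $D_j$. In particular $u_j\ge v$ on $|z|=2$ if
$\Sigma=\C$. Consequently, in both cases, $u_j\ge v$ wherever both are defined.

These two inequalities bound the $u_j$ from below, and Lemma
\ref{lm:local}\,(2) bounds them from above, uniformly on each compact set for
large $j$. By Theorem \ref{thm:elliptic}\,(2), a diagonal subsequence converges
to a smooth solution $u$ on $\Sigma$. It satisfies $e^u\ge|Q|$, and $u\ge v$ on
the domain of $v$. It is complete because $\int_0^1(1-t^2)^{-1}\dd t$ and
$\int_2^\infty(t\log t)^{-1}\dd t$ diverge.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
If $\Sigma=\C$ and $Q$ is constant, Lemma \ref{lm:local}\,(2) with $b=|Q|$ and
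$R\to\infty$ gives $e^u\le|Q|$ for every solution of \eqref{eq:V}. So
\eqref{eq:main} has no solution.

In the other cases uniqueness follows from Proposition \ref{prp:unique},
applied in both directions. It remains to show that the solution $u$ of
Proposition \ref{prp:exist} satisfies $e^u>|Q|$. This is clear at the zeros of
$Q$, so let $Q\not\equiv0$. On the connected dense set $\{Q\neq0\}$ the
function $w=u-\log|Q|\ge0$ satisfies
\[
\Delta w=e^u(1-e^{-2w})\le2e^uw .
\]
By Theorem \ref{thm:elliptic}\,(3), either $w>0$, as required, or $w\equiv0$.
In the latter case $|Q|=e^u$ on all of $\Sigma$ by continuity. Then
$\zeta=\int\sqrt Q\,\dz$ is a holomorphic local isometry from the complete
surface $(\Sigma,e^u|\dz|^2)$ to the Euclidean plane. It is therefore a
covering map, and so a biholomorphism. This forces $\Sigma=\C$ and $\zeta$
affine. Thus $Q=(\zeta')^2$ is constant, which was excluded.
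\end{proof}

\section{Classification of weakly complete surfaces}\label{sc:class}
It only remains to pass to equivalence classes.

\begin{proof}[Proof of Theorem \ref{thm:C}]
Every class in $\mathcal K$ is represented by an adapted immersion
$f:\Sigma\to\h$. By Theorems \ref{thm:A} and \ref{thm:B}, its Klotz
differential $q_f$ is holomorphic, and non-constant if $\Sigma=\C$. Suppose
that $f_2\circ\gamma=T\circ f_1$ is a congruence between two such
representatives. Then $\gamma$ preserves $\I$, $\II$ and the orientation. So
the two domains agree, $\gamma$ is a M\"obius automorphism, and
$\gamma^*q_{f_2}=q_{f_1}$. Hence $f\mapsto q_f$ defines a map
$\mathcal K\to\mathcal{QD}$.

This map is surjective by Theorem \ref{thm:A} and the existence part of Theorem
\ref{thm:B}. For injectivity, suppose that $\gamma^*q_{f_2}=q_{f_1}$ for a
M\"obius automorphism $\gamma$ of $\Sigma$. Then $f_2\circ\gamma$ and $f_1$ are
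weakly complete adapted immersions with the same $Q$. By Theorem \ref{thm:B}
they have the same $u$, and by Theorem \ref{thm:A} they differ by a rigid
motion.
\end{proof}

\begin{remark}
\mbox{}
\begin{enumerate}
\item We have fixed $K$, as the proof in \cite{IK} does. If $K$ is allowed to
vary, then $f\mapsto(K,q_f)$ is a bijection onto $(-1,0)\times\mathcal{QD}$.
This product is again in bijection with $\mathcal{QD}$, though not naturally,
since $\mathcal{QD}$ has the cardinality of the continuum. Indeed, the
differentials $c\,\dz^2$ on $\D$ with $c>0$ are distinguished by the invariant
$\int_\D|Q|$.
\item If reflections of $\h$ are also counted as congruences, the theorem holds
after identifying $Q(z)\,\dz^2$ with $\overline{Q(\bar z)}\,\dz^2$, which is
the Klotz differential of the mirror image.
\end{enumerate}
\end{remark}

\appendix
\section{Elliptic equations on plane domains}\label{ap}
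These are the analytic results used without proof. Part (1) is the classical
monotone iteration \cite[Section 2]{Sa}. Part (2) follows from the interior
estimates for Poisson's equation \cite[Theorems 3.9, 4.6 and 6.17]{GT} and the
Arzel\`a--Ascoli theorem. Part (3) is Hopf's strong maximum principle
\cite[Theorem 3.5]{GT}.

\begin{theorem}\label{thm:elliptic}
Let $D\subset\C$ be a bounded open disk, and let $F$ be smooth on
$\overline D\times\R$.
\begin{enumerate}
\item Let $w_-\le w_+$ be smooth on $\overline D$ and equal on $\partial D$,
with $\Delta w_-\ge F(z,w_-)$ and $\Delta w_+\le F(z,w_+)$. Then
$\Delta u=F(z,u)$ has a solution $u\in C^2(\overline D)$ with
$w_-\le u\le w_+$.
\item Every $C^2$ solution of $\Delta u=F(z,u)$ on $D$ is smooth. Every
uniformly bounded sequence of solutions has a subsequence converging in
$C^2_{\mathrm{loc}}(D)$ to a solution.
\item Let $w\ge0$ be a $C^2$ function on a connected open subset of $\C$, with
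$\Delta w\le cw$ for a continuous function $c\ge0$. Then $w>0$ everywhere or
$w\equiv0$.
\end{enumerate}
\end{theorem}

\begin{thebibliography}{99}
\bibitem{Ah} L.~V.~Ahlfors, \emph{An extension of Schwarz's lemma}, Trans.
Amer. Math. Soc. \textbf{43} (1938), 359--364.
\bibitem{CY} S.-Y.~Cheng and S.-T.~Yau, \emph{Differential equations on
Riemannian manifolds and their geometric applications}, Comm. Pure Appl. Math.
\textbf{28} (1975), 333--354.
\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic partial
differential equations of second order}, 2nd ed., Springer, 1983.
\bibitem{IK} J.~Inoguchi and S.-P.~Kobayashi, \emph{A classification of
constant Gaussian curvature surfaces in the three-dimensional hyperbolic
space}, arXiv:2404.08235.
\bibitem{Klotz} T.~Klotz, \emph{Some uses of the second conformal structure on
strictly convex surfaces}, Proc. Amer. Math. Soc. \textbf{14} (1963), 793--799.
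\bibitem{KS} K.~Krasnov and J.-M.~Schlenker, \emph{Minimal surfaces and
particles in $3$-manifolds}, Geom. Dedicata \textbf{126} (2007), 187--254.
\bibitem{La} F.~Labourie, \emph{Un lemme de Morse pour les surfaces convexes},
Invent. Math. \textbf{141} (2000), 239--297.
\bibitem{LY} P.~Li and S.-T.~Yau, \emph{Curvature and holomorphic mappings of
complete K\"ahler manifolds}, Compositio Math. \textbf{73} (1990), 125--144.
\bibitem{Li} Q.~Li, \emph{On the uniqueness of vortex equations and its
geometric applications}, arXiv:1710.10729.
\bibitem{LM} Q.~Li and T.~Mochizuki, \emph{Complete solutions of Toda equations
and cyclic Higgs bundles over non-compact surfaces}, arXiv:2010.05401.
\bibitem{Mi} N.~Miyatake, \emph{Complete solutions and subharmonic functions},
arXiv:2610.23441.
\bibitem{Nie} X.~Nie, \emph{Poles of cubic differentials and ends of convex
$\mathbb{RP}^2$-surfaces}, arXiv:1806.06319.
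\bibitem{Os} R.~Osserman, \emph{On the inequality $\Delta u\ge f(u)$}, Pacific
J. Math. \textbf{7} (1957), 1641--1647.
\bibitem{RS} H.~Rosenberg and J.~Spruck, \emph{On the existence of convex
hypersurfaces of constant Gauss curvature in hyperbolic space}, J. Differential
Geom. \textbf{40} (1994), 379--409.
\bibitem{Sa} D.~H.~Sattinger, \emph{Monotone methods in nonlinear elliptic and
parabolic boundary value problems}, Indiana Univ. Math. J. \textbf{21} (1972),
979--1000.
\bibitem{Smith} G.~Smith, \emph{On quasicomplete $k$-surfaces in
$3$-dimensional space-forms}, arXiv:2211.14868.
\bibitem{Spivak} M.~Spivak, \emph{A comprehensive introduction to differential
geometry}, Vol.~IV, 2nd ed., Publish or Perish, 1979.
\bibitem{Ta} K.~Takegoshi, \emph{A volume estimate for strong subharmonicity
and maximum principle on complete Riemannian manifolds}, Nagoya Math. J.
\textbf{151} (1998), 25--36.
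\bibitem{TW} L.-F.~Tam and T.~Y.-H.~Wan, \emph{Harmonic diffeomorphisms into
Cartan--Hadamard surfaces with prescribed Hopf differentials}, Comm. Anal.
Geom. \textbf{2} (1994), 593--625.
\bibitem{Wan} T.~Y.-H.~Wan, \emph{Constant mean curvature surface, harmonic
maps, and universal Teichm\"uller space}, J. Differential Geom. \textbf{35}
(1992), 643--657.
\bibitem{WA} T.~Y.-H.~Wan and T.~K.-K.~Au, \emph{Parabolic constant mean
curvature spacelike surfaces}, Proc. Amer. Math. Soc. \textbf{120} (1994),
559--564.
\bibitem{Yau} S.-T.~Yau, \emph{Some function-theoretic properties of complete
Riemannian manifold and their applications to geometry}, Indiana Univ. Math. J.
\textbf{25} (1976), 659--670.
\end{thebibliography}
\end{document}
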